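# Strongly regular orbital graphs of primitive groups of unbounded rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen classified the strongly regular orbital graphs of non-affine primitive groups of rank four. Apart from finitely many graphs, we extend the classification to every rank up to $v^{\varepsilon}$, where $v$ is the number of vertices and $\varepsilon>0$ is an absolute constant. No hypothesis on the rank is needed except for one class of actions of groups of bounded Lie rank.

## 1. Introduction

Let $G$ be a primitive permutation group on a set $\Omega$ of size $v$. Its *rank* is the number of its orbits (orbitals) on $\Omega\times\Omega$. An *orbital graph* is a graph whose edge set is one $G$-orbit of unordered pairs. Strongly regular graphs are assumed not to be complete.

**Previous results.** The non-affine primitive groups of rank three were classified by Bannai, Kantor–Liebler and Liebeck–Saxl; see [4, Chapter 11]. Allen [1] determined the strongly regular orbital graphs of non-affine primitive groups of rank four. There are six infinite families and a finite table. Without a bound on the rank, Morris, Praeger and Spiga [14] excluded groups of holomorphic simple type, and Cannon, Bamberg and Praeger [5] treated symmetric groups acting on subsets. I know of no classification for any rank above four.

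Let $\mathcal L$ consist of the following known strongly regular graphs [1, 4].

- **(L1)** The orbital graphs of non-affine primitive groups of rank three.
- **(L2)** The tangent graphs $NU_n(q)$ and $NO^{\pm}_{2m+1}(q)$, for all prime powers $q$.
- **(L3)** The orthogonality graphs $NO^{\pm,\perp}_{2m+1}(5)$.
- **(L4)** The distance-3 graphs of the dual polar graphs of $\mathrm{Sp}_6(q)$ and $\Omega_7(q)$, and of the point graphs of the two generalised hexagons of $G_2(q)$.

These are the rank three graphs and Allen's families, with $q$ now unrestricted in (L2).

**Theorem A.** *There is an absolute constant $c$ with the following property. Let $\Gamma$ be a strongly regular orbital graph of a non-affine primitive group $G$ of degree $v>c$ and of any rank. Then one of the following holds.*

1. *$\Gamma\in\mathcal L$.*
2. *$G$ is almost simple of Lie type and Lie rank at most $c$, a point stabiliser is non-parabolic and contains a maximal torus of the socle, and every subdegree is at most $v^{1-1/c}$.*

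*If $G$ is not almost simple, then $\Gamma$ is a square lattice graph or its complement.*

In case 2 the rank exceeds $v^{1/c}$, which gives the following.

**Corollary B.** *If $v>c$, every strongly regular orbital graph of a non-affine primitive group of degree $v$ and rank at most $v^{1/c}$ lies in $\mathcal L$. In particular, for each fixed rank only finitely many such graphs lie outside $\mathcal L$.*

For nonsingular points, which [1] treats for $q\le5$, we obtain a result with no exceptions.

**Theorem C.** *Let $n\ge5$. Let $G$ be almost simple with socle $\mathrm{PSU}_n(q)$ or $\mathrm P\Omega^\epsilon_n(q)$ ($q$ odd if $n$ is odd in the orthogonal case), acting on an orbit of the socle on nonsingular points, or with socle $\mathrm{Sp}_n(q)$, $q$ even, acting on the quadratic forms of one type. Then every strongly regular orbital graph of $G$ is in (L1), (L2) or (L3).*

I do not compute $c$, so Theorem A does not recover Allen's table of sporadic examples. Nor do I classify the graphs in case 2. The proof of Theorem A uses the classification of finite simple groups, through results quoted below. It uses no computer calculation and no list of groups of small rank.

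## 2. Three lemmas

Let $\Gamma$ be a strongly regular orbital graph of a primitive group $G$ with point stabiliser $H$. Let it have parameters $(v,k,\lambda,\mu)$, with $v>5$, and adjacency matrix $A$. Both $\Gamma$ and its complement are connected, so the eigenvalues satisfy $k>r>0>s$. Put $\theta=\max(r,-s)$. We use the standard identities

$$A^2=(\lambda-\mu)A+(k-\mu)I+\mu J,\qquad r+s=\lambda-\mu=k-1-\frac{(v-1)\mu}{k},\qquad rs=\mu-k. \tag{1}$$

By the absolute bound, $r$ and $s$ each have multiplicity at least $\sqrt v$; see [4, Chapter 1].

Let $d$ be the greatest common divisor of the nontrivial subdegrees. Part (a) below adapts a divisibility argument used for flag-transitive linear spaces, as in [15].

**Lemma 1.**

(a) *$k$ divides $2\mu d$, and $\mu/k\le 2k/v$. Hence $v\le4dk$.*

(b) *$(\theta/k)^2\le\sqrt v/k$ and $(\mu-\lambda)/k\le2v^{-1/6}$.*

*Proof.* The neighbourhood $\Gamma(x)$ is one suborbit, or two of equal size. So $k$ divides $2|\Sigma|$ for a suborbit $\Sigma\subseteq\Gamma(x)$. For any other nontrivial suborbit $\Sigma$, counting edges between $\Sigma$ and $\Gamma(x)$ gives $k\mid2\mu|\Sigma|$. Also (1) gives $\mu(v-1)\le2k(k-1)$. This proves (a).

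The first bound in (b) follows from $\theta^2\sqrt v\le\operatorname{tr}A^2=vk$. Since $\mu-\lambda\le\min(\mu,\theta)$, we get $((\mu-\lambda)/k)^3\le(2k/v)(\sqrt v/k)$, which gives the second. ∎

Let $X$ be a transitive $G$-set, and let $S\neq\emptyset$ and $O$ be $H$-invariant subsets of $X$. Translating by $G$ attaches subsets $S_x,O_x$ to each vertex $x$. Put

$$\omega=|O|/|X|,\qquad \iota=\tfrac12\bigl(|S_x\cap O_y|+|S_y\cap O_x|\bigr)\quad\text{for an edge }xy.$$

By edge-transitivity, $\iota$ does not depend on the edge. Part (a) of the next lemma is the expander mixing lemma.

**Lemma 2.**

(a) *$\bigl|\iota-\omega|S|\bigr|\le(\theta/k)\sqrt{|S||O|}$.*

(b) *If $S_x\cap S_y=\emptyset$ for edges $xy$, then*
$$\bigl|\iota-\omega|S|\bigr|\le|S|\sqrt\omega\,\Bigl(2v^{-1/6}+\frac{|X|}{k|S|}\Bigr)^{1/2}.$$

(c) *If $H$ is intransitive on $X$, then $v\le256\,d^2|X|^8$.*

*Proof.* Put $\sigma=|S|/|X|$. For $p\in X$ define functions on $\Omega$ by $f(x)=[p\in S_x]-\sigma$ and $h(x)=[p\in O_x]-\omega$. Both have sum zero, and $\|f\|^2\le\sigma v$, $\|h\|^2\le\omega v$. The number $\langle Af,h\rangle$ is independent of $p$, and summing over $p$ gives

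$$\langle Af,h\rangle=\frac{vk}{|X|}\,(\iota-\omega|S|).$$

Part (a) follows. In (b) we have $\langle f,Af\rangle=-k\sigma^2v$, so (1) gives $\|Af\|^2\le(\mu-\lambda)k\sigma^2v+k\sigma v$. Now apply Cauchy–Schwarz and Lemma 1(b).

For (c), let $S$ be an $H$-orbit. Since $A$ is invertible, $Af$ is a nonzero $G_p$-invariant function of sum zero. As $O$ runs over the $H$-orbits, the functions $h$ span all such functions. So $\iota-\omega|S|\ne0$ for some $O$, and its absolute value is then at least $1/(2|X|)$. By (a), $\theta/k\ge1/(2|X|^2)$. But $(\theta/k)^2\le4d/\sqrt v$ by Lemma 1. ∎

For diameter three, the next lemma is in [3, §4.2].

**Lemma 3.** *Suppose that the distance-$i$ graph of a distance-regular graph of diameter at least 3 is connected and strongly regular. Then $i\geq2$, and*

$$a_2b_1=c_3(a_2+a_3-a_1)\ \text{ if } i=2,\qquad (a_i+1)(b_i+c_i)=c_ib_{i-1}+b_ic_{i+1}\ \text{ if } i\ge3.$$

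*Proof.* The graph has diameter two, so $i\ne1$. The distance matrices satisfy $c_2A_2=A_1^2-a_1A_1-b_0I$. Hence
$$c_2p^3_{22}=c_3(a_2+a_3-a_1),\qquad c_2p^i_{2i}=c_ib_{i-1}+a_i^2+b_ic_{i+1}-a_1a_i-b_0 .$$
Also $p^1_{ii}=k_ia_i/b_0$, $p^2_{ii}=k_ip^i_{2i}/k_2$ and $k_2c_2=b_0b_1$. The stated equations are therefore $p^1_{22}=p^3_{22}$ and $p^1_{ii}=p^2_{ii}$. ∎

## 3. Proof of Theorem C

The counts in this section are standard; compare [1, 2, 7]. Let $Q$ be a nondegenerate quadratic form of dimension $2l$ and type $\epsilon$, with polar form $b$. For $w\ne0$,

$$\#\{z:Q(z)=\alpha,\ b(z,w)=B\}=q^{2l-2}+\epsilon q^{l-1}(\rho-1), \tag{2}$$

where $\rho$ is the number of $\xi\in\mathbb F_q$ with $Q(w)\xi^2-B\xi+\alpha=0$. To see this, express the two conditions by additive characters and complete the square. The Gauss sum of every nonzero multiple of $Q$ is $\epsilon q^l$.

### 3.1 Nonsingular points

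Scale the form so that vertices are spanned by vectors of norm 1. By Witt's theorem, the nontrivial orbitals of the socle correspond to the values of $h(x,y)^{q+1}$ in the unitary case and of $b(x,y)^2$ in the orthogonal case (see [1]). A pair is *tangent* if this value equals that of $(x,x)$. We may then write $y=x+e$, with $e$ singular and perpendicular to $x$.

So $\Gamma$ is either the tangent graph, or corresponds to an orbit $D$ of non-tangent values under a group of field automorphisms. Let $E$ be the set of inner products of norm-one vectors spanning adjacent vertices, and put $t=|E|$. Let $N(\alpha,\beta)$ count the norm-one vectors having inner products $\alpha,\beta$ with $x,y$. Strong regularity requires $\sum_{\alpha,\beta\in E}N(\alpha,\beta)$ to be the same for all non-adjacent pairs.

For a non-tangent pair, let $Z$ count the $(\alpha,\beta)\in E^2$ for which the vector of $\langle x,y\rangle$ with these inner products has norm 1.

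**Unitary groups.** Suppose that $\Gamma$ is not the tangent graph. A hermitian space of dimension $l$ has $q^{2l-1}+(-1)^lq^{l-1}(q[a=0]-1)$ vectors of norm $a$. Put $u=(-1)^nq^{n-3}$.

For a non-tangent pair, counting in $\langle x,y\rangle^\perp$ gives the sum $t^2q^{2n-5}+u(qZ-t^2)$. For a tangent pair, split off a hyperbolic plane of $x^\perp$ containing $e$. This gives $N(\alpha,\beta)=q^{2n-5}+uq[\alpha=\beta]$. So every non-adjacent non-tangent pair satisfies
$$qZ-t^2=qt.$$

If $D=\{0\}$, then $t=1$ and no such pair can exist. Hence $q=2$ and the rank is three. Otherwise $t=(q+1)|D|$, and perpendicular pairs are non-adjacent with $(q+1)^2\mid Z$. This forces $q+1$ to divide $|D|$, which is impossible.

**Orthogonal groups with $n=2m$.** Let $1+\psi(a)$ be the number of roots of $\xi^2-a\xi+1$ in $\mathbb F_q$. Then $\psi$ has a constant value $\psi_E$ on $E$. The same two decompositions, with (2), show that the sum is $t^2q^{n-3}+\epsilon q^{m-2}F$, where

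$$F=\psi(a)(qZ-t^2)\ \text{ if } b(x,y)=a\ne\pm2,\qquad F=qt\psi_E\ \text{ for a tangent pair}.$$

Let $q\ge4$, so that $\psi$ takes both values $\pm1$. If $\Gamma$ is not the tangent graph, choose $a$ with $\psi(a)=-\psi_E$. Then $qZ=t^2-qt<0$, a contradiction. If $\Gamma$ is the tangent graph, comparing the two signs gives $q\mid2t^2$. This is false, since $t=2$ for odd $q$ and $t=1$ for even $q$. So $q\le3$, and the rank is three.

**Orthogonal groups with $n=2m+1$.** Suppose that $\Gamma$ is not the tangent graph, and let $\chi$ be the quadratic character. Applying (2) in $x^\perp$ and comparing with a tangent pair gives

$$\sum_{\alpha,\beta\in E}\chi(\alpha^2+\beta^2+a^2-a\alpha\beta-4)=-t\qquad\text{for all }a\notin E\cup\{\pm2\}.$$

If $0\notin E$, take $a=0$. The sum over $\beta$ is even, and by Galois invariance it is independent of $\alpha$. So the left side is divisible by $2t$, a contradiction.

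Thus $E=\{0\}$, and $\chi(a^2-4)=-1$ for $a\ne0,\pm2$. Exactly $(q-3)/2$ elements $a$ have $\chi(a^2-4)=1$, so $q\le5$. This gives (L1) or (L3).

### 3.2 Quadratic forms

Let $n=2m$ and $q=2^f$, and let $\mathrm{Tr}$ be the absolute trace. Two vertices have the form $Q$ and $Q+b(w,\cdot)^2$. Their orbital under the socle is determined by the invariant $\gamma=Q(w)$, which has trace zero. The tangent graph $NO^\epsilon_{2m+1}(q)$ corresponds to $\gamma=0$.

Suppose instead that $\Gamma$ corresponds to an orbit $D\not\ni0$ of a group of field automorphisms. Its size $t$ divides $f$. We may assume that $G$ does not have rank three.

A third form $Q+b(z,\cdot)^2$ has invariants $\alpha=Q(z)$ and $\beta=\alpha+\gamma+B+B^2$ with the first two, where $B=b(w,z)$. By (2), the number of common neighbours is $2t^2q^{2m-2}+\epsilon q^{m-1}F(\gamma)$. Here $F(0)=-t$, and for $\gamma\ne0$

$$F(\gamma)=\sum_{\alpha,\beta\in D}\tau(\alpha,\beta,\gamma),\qquad \tau(\alpha,\beta,\gamma)=\sum_{B\ne0,\ B^2+B=\alpha+\beta+\gamma}(-1)^{\mathrm{Tr}(\alpha\gamma/B^2)}.$$

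The function $\tau$ is symmetric, because $(\alpha+\beta)\gamma/B^2=\gamma+\gamma/B+\gamma^2/B^2$ has trace zero. It equals $\pm1$ if $\alpha+\beta+\gamma=0$. Otherwise it lies in $\{0,\pm2\}$, and

$$\tau(\alpha,\beta,\gamma)=0\iff\mathrm{Tr}\bigl(\alpha\gamma/(\alpha+\beta+\gamma)^2\bigr)=1. \tag{3}$$

We have $v=q^m(q^m+\epsilon)/2$ and $k=tq^{m-1}(q^m-\epsilon)$. So strong regularity and (1) give, for $\gamma$ of trace zero,

$$F(\gamma)=-t\quad(\gamma\notin D),\qquad F(\gamma)=q/2-4t\quad(\gamma\in D). \tag{4}$$

For $\gamma\ne0$ the odd terms of $F(\gamma)$ occur in pairs. Hence $t$ is even, so $\mathrm{Tr}(1)=0$ and $1\notin D$. By Galois invariance, $F(1)=t\sum_\beta\tau(\alpha,\beta,1)$ for each $\alpha\in D$. The last sum must be odd, so $D+1=D$.

Since $|F|\le2t^2$, (4) gives $q\le4t^2+8t$. Therefore $(q,t)$ is $(16,4)$, $(16,2)$, $(64,6)$ or $(256,8)$.

*The case $(16,4)$.* Here $D=\{\gamma:\gamma^4+\gamma=1\}$. Composing forms with the trace to $\mathbb F_4$ identifies $\Gamma$ with the complement of $NO^\epsilon_{4m+1}(4)$, which is in (L1).

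*The cases $(16,2)$ and $(64,6)$.* If $D=\mathbb F_4\setminus\mathbb F_2$, then $F(1)=6$, contrary to (4). Otherwise choose $\gamma\in\mathbb F_{\sqrt q}\setminus\mathbb F_2$. Then $\gamma\notin D$ and $\mathrm{Tr}(\gamma)=\mathrm{Tr}(1/\gamma)=0$. Group the terms of $F(\gamma)$ as follows.

- Pair each even off-diagonal term $(\alpha,\beta)$ with $(\beta,\alpha)$.
- Group the odd terms in fours, using also $(\alpha,\beta)\mapsto(\alpha+1,\beta+1)$.
- Pair $(\alpha,\alpha)$ with $(\alpha+1,\alpha+1)$. By (3), these terms vanish together.

Each group has sum divisible by 4. So $4\mid t$, a contradiction.

*The case $(256,8)$.* Each $\gamma\in D$ satisfies $\gamma^{16}=\gamma+1$. So $\eta=\gamma^2+\gamma$ lies in $\mathbb F_{16}$ and has absolute trace $\mathrm{tr}(\eta)=1$. In particular $\eta\notin\mathbb F_4$.

For $\alpha\in D$, (3) shows that $\tau(\alpha,\alpha,\gamma)=0$ exactly when $\mathrm{tr}((\alpha+\gamma)/\eta)=1$. This holds for $\alpha=\gamma^4$, and for one of $\gamma+1$ and $\gamma^4+1$.

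Similarly, $\tau(\alpha,\alpha+1,\gamma)=0$ exactly when $\mathrm{tr}((\alpha^2+\alpha)/\eta^2)=1$. This holds for $\alpha=\gamma^4$. It also holds for $\alpha=\gamma^8$, since $\eta^6$ is a primitive fifth root of unity.

Thus $\tau$ vanishes on at least $8(2\cdot3+2\cdot6)=144$ triples in $D^3$. Hence $\sum_{\gamma\in D}F(\gamma)\le2(512-144)=736$, whereas (4) gives $768$. This proves Theorem C. ∎

## 4. Reduction of Theorem A

Suppose that Theorem A is false, and choose a counterexample for each $c=1,2,\dots$. Then $v\to\infty$. Asymptotic notation refers to this sequence, and we pass to subsequences freely.

By the O'Nan–Scott theorem [11], there are two possibilities.

- $G$ is a twisted wreath product. It preserves a decomposition $\Omega=\Delta^m$, where $\Delta=T$ is a simple group that is a section of $S_m$.
- $N^m\le G\le K\wr S_m$ on $\Omega=\Delta^m$, with $m\ge1$. Here $K$ is primitive with socle $N$, and is almost simple ($N=T$) or of diagonal type ($N=T^a$, $a\ge2$). The stabiliser of a coordinate induces $K$ on it.

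In both cases $G$ is transitive on the coordinates. The vertices that differ from a given one in a single coordinate form a union of suborbits, so $d\le m|\Delta|$. Lemma 2(c), with $X=\{1,\dots,m\}\times\Delta$, gives $|\Delta|^m\le256(m|\Delta|)^{10}$. So we may take $m$ to be constant. This excludes twisted wreath products.

Next, $d\le|g^G|$ for every $g\ne1$: if $g$ moves $x$, the $G_x$-orbit of $x^g$ has size at most $|g^G|$.

In diagonal type this gives $d\le am|T|$. Project $H\cap N^m$ to two simple factors in the first coordinate, and let $X$ be the $G$-class of the resulting diagonal subgroup. Then $|X|\le(am)^2|T|$. The group $H$ is intransitive on $X$, since the $H$-class of this subgroup has at most one member in each pair of factors. Lemma 2(c) now bounds $a$.

Suppose that $K$ is almost simple, and that $T$ is $A_n$ or a classical group with natural module $V=\mathbb F_q^n$, where $n\to\infty$. (For these unitary groups, $q$ is now a square.) Let $X_0$ be the set of ordered 6-tuples of distinct points, or of totally singular 2-spaces, respectively. For linear groups use all 2-spaces, together with those of $V^*$ if $K$ interchanges $V$ and $V^*$.

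For large $n$, no core-free maximal subgroup of $K$ is transitive on $X_0$ [12]. Apply Lemma 2(c) to $\{1,\dots,m\}\times X_0$, and bound $d$ by the class of a 3-cycle or a long root element. We obtain $|\Delta|\le n^{O(1)}$ or $|\Delta|\le q^{O(n)}$, respectively.

Liebeck [10] proved that $|K|<|\Delta|^9$ unless $K$ acts on subsets, partitions, subspaces, pairs of subspaces of complementary dimensions, or quadratic forms in characteristic two. Our bounds exclude partitions, and they bound the size of the subsets and the dimension of the subspaces. So an almost simple $K$ falls into one of the following cases, with $j$ constant.

- **(A)** $T=A_n$ on $j$-subsets, or $T=\mathrm{PSL}_n(q)$ on $j$-spaces, with $n\to\infty$.
- **(B1)** $T$ preserves a form, $n\to\infty$, and $\Delta$ consists of points or quadratic forms.
- **(B2)** $n\to\infty$ and $\Delta$ is an orbit of totally singular or nondegenerate spaces of one of two types.
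  - *Form type:* $V$ carries a form, and the spaces have dimension $j\ge2$.
  - *Pair type:* $T=\mathrm{PSL}(V)$, and the spaces are $U\oplus U'\le V\oplus V^*$ with $\dim U=\dim U'=j\ge1$. Here $V\oplus V^*$ has its natural quadratic form, and a *point* means a 1-space of $V$ or of $V^*$.
- **(C)** $T$ has fixed Lie type and $q\to\infty$.

Sections 5 and 6 treat almost simple $G$. Section 7 treats the remaining groups.

## 5. Subsets and subspaces

Case (B1) follows from Theorem C, since the actions on singular points have rank three.

### 5.1 Distance-transitive actions

We apply Lemma 3 to the Johnson, Grassmann and half-spin graphs of diameter at least three. Their parameters are in [3, Chapter 9].

For $j$-subsets, $b_i=(j-i)(n-j-i)$, $c_i=i^2$ and $a_i=i(n-2i)$. If $2\le i<j$, the left side of the equation in Lemma 3 is quadratic in $n$ and the right side is at most linear. If $i=j$, the equation reads $a_j+1=b_{j-1}$, which is false for $n>2j$.

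Write $[i]=(q^i-1)/(q-1)$. The Grassmann graphs have $b_i=q^{2i+1}[j-i][n-j-i]$ and $c_i=[i]^2$. The half-spin graphs of type $D_n$ have $b_i=q^{4i+1}{n-2i\brack2}_q$ and $c_i={2i\brack2}_q$.

In both families $a_i\equiv-1\pmod q$ for $i\ge1$, so the equation for $i=2$ reads $0\equiv-1\pmod q$. For $i\ge3$, the right side is divisible by $q^3$. The left side is $-q$ modulo $q^2$ in the first family, and $-q^2$ modulo $q^3$ in the second.

So these actions give only (L1). For the last two families this holds for all $n$ and $q$.

### 5.2 Case (B2)

Let $h\ge2$ be the dimension of a vertex $x$. By Witt's theorem, a bounded tuple of vectors independent modulo $x$ is determined, up to the pointwise stabiliser of $x$, by its norms and its inner products with itself and with $x$. Choose its vectors one at a time. There are $q^{n+O(1)}$ choices at each step, and this number is independent of the prescribed values up to a factor $1+O(q^{-n/3})$. This gives two facts.

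- **(W1)** A suborbit on which $\dim(x\cap y)=i$ has size $q^{(h-i)n+O(1)}$. The values $i=0$ and $i=h-1$ both occur.
- **(W2)** The inner products between $x$ and a random vertex with a random standard basis are equidistributed, up to a factor $1+O(q^{-n/3})$. In each orbit of points, the proportion perpendicular to $x$ is $q^{-j}(1+O(q^{-n/3}))$.

Let $i=\dim(x\cap y)$ for an edge $xy$. By (W1), $d\le q^{n+O(1)}$. So $v\le4dk$ gives $i\le1$.

**Suppose that $i=1$.** Let $X$ be the orbit of the point $x\cap y$, and let $S_x=O_x$ be the set of its points in $x$. Lemma 2(a) gives $\theta/k\ge q^{-O(1)}$. Lemma 1(b) then gives $h-1\le h/2$. So $h=2$, and $\mu\le2k^2/v=q^{O(1)}$.

In pair type, the only possible common neighbours of disjoint vertices $(p,\varphi)$ and $(p',\varphi')$ are $(p,\varphi')$ and $(p',\varphi)$. We can arrange that neither is a vertex, contradicting $\mu>0$.

In form type, take a vertex disjoint from and perpendicular to $x$. A common neighbour of the two has the form $y=\langle p,p'\rangle$, with $p\in x$ and $p'\in x^\perp$. If vertices are totally singular, adjacent vertices are therefore perpendicular. Then $x$ has no common neighbour with a vertex disjoint from $x^\perp$, a contradiction.

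If vertices are nondegenerate, then $p$ is not perpendicular to itself, so $x=\langle p\rangle\perp\langle a\rangle$. Take a nonzero singular vector $e\in(x+y)^\perp$ and put $x'=\langle p,a+e\rangle$. By Witt's theorem $x'$ is adjacent to $y$. It is not adjacent to $x$, because $x'\cap x^\perp=0$ whereas $y\cap x^\perp\neq0$. The pointwise stabiliser of $x+x'$ moves $y$ to $q^{n+O(1)}$ common neighbours of $x$ and $x'$. This contradicts the bound on $\mu$.

**Suppose that $i=0$.** Let $S_x$ be the set of points of $x$, and let $O_x$ be the set of points perpendicular to $x$. The left and right nullities of a square matrix agree, so $\iota=|S_x\cap O_y|$ is an integer.

Apply Lemma 2(b) to each of the at most three orbits on points, and add. By (W1) and (W2),
$$\bigl|\iota-q^{-j}|S|\bigr|\le q^{-n/6+O(1)}.$$
Hence $|S|=q^j\iota$ for large $n$. But $|S|=[j]$ in form type and $|S|=2[j]$ in pair type. So we are in pair type, with $q=2$, $j=1$ and $\iota=1$.

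The pairs with $\iota=1$ form a single orbital graph. Thus $\Gamma$ is the non-orthogonality graph on a set of vectors $(p,\varphi)\in V\oplus V^*$. If $\varphi(p)=1$, these are all the nonsingular vectors (compare [8]), and $\Gamma$ is in (L1).

If $\varphi(p)=0$, then $\Gamma$ is obtained from the strongly regular non-orthogonality graph on singular points by deleting $V\cup V^*$. A non-adjacent pair loses $2^{n-1}+2^{n-2}$ common neighbours if it shares $p$ or $\varphi$, and $2\cdot2^{n-2}$ otherwise. Both kinds of pair occur, so $\Gamma$ is not strongly regular.

## 6. Groups of fixed Lie type

Let $p$ be the characteristic. Write $T=O^{p'}(\mathbf G_\sigma)$, where $\mathbf G$ is a simple algebraic group of adjoint type and $\sigma$ is a Steinberg endomorphism.

### 6.1 Non-parabolic stabilisers

In this subsection, normalise $q$ so that $|Y_\sigma|=(1+o(1))q^{\dim Y}$ for connected $\sigma$-stable subgroups $Y$. By the structure theory of maximal subgroups in bounded rank ([13]; see also [9]), a non-parabolic stabiliser $T_x$ satisfies one of the following.

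- (a) Its order is bounded.
- (b) $T_x=M\cap T$, where $M$ is a proper closed $\sigma$-stable subgroup, $M^\circ$ is reductive, and $|M:M^\circ|$ is bounded.
- (c) $T_x=\mathbf G_\delta\cap T$, where $\delta$ is a Steinberg endomorphism with $\delta^l=\sigma$ for some $l\ge2$.

**Lemma 4.** *Every subdegree of such an action is $O(vq^{-1/2}\log q)$.*

*Proof.* Since $|\mathrm{Out}\,T|=O(\log q)$, it suffices to bound the subdegrees of $T$ by $O(vq^{-1/2})$. This is immediate in (a), and in (c) with $l\ge3$, where $|T_x|=O(\sqrt v)$.

Consider (c) with $l=2$, so that $|T_x|=O(v)$. For $g\in T$, the element $z=\delta(g)g^{-1}$ is inverted by $\delta$. Its connected centraliser is therefore $\delta$-stable, and it has positive dimension. The $\delta$-fixed elements of this centraliser that lie in $T$ belong to $T_x\cap gT_xg^{-1}$. So this intersection has order at least a constant times $q^{1/2}$.

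In (b), put $Y=M^\circ$ and let $S$ be a maximal torus of $Y$. There is an element $u\in N_{\mathbf G}(S)\setminus Y$, since otherwise $Y$ would have the same rank and Weyl group as $\mathbf G$, and hence the same roots.

The points $Y$ and $uY$ of the affine variety $\mathbf G/Y$ are fixed by $S$, so their $Y$-orbits are closed. These orbits are distinct, so a $Y$-invariant regular function separates them. Thus $Y$ has no dense orbit on $\mathbf G/Y$. For $g\in T$ this means that $\dim Y-\dim(Y\cap Y^g)\le\dim(\mathbf G/Y)-1$. Taking $\sigma$-fixed points bounds the subdegrees of $T$ by $O(v/q)$. ∎

Suppose that $T_x$ contains no maximal torus of $T$. Let $d_0$ be the greatest common divisor of the nontrivial subdegrees of $T$, and let $\ell$ be a prime dividing it. Then $\ell\ne p$, because $d_0\mid v-1$ and $p\mid v$.

A Sylow $\ell$-subgroup $P$ of $T_x$ normalises a $\sigma$-stable maximal torus $S$ of $\mathbf G$ [16, II.5.19]. The group $P\cap S$ fixes $x^g$ for $g\in(S\cap T)\setminus T_x$, and its index in $P$ divides the order of the Weyl group. So $d_0$ divides that order, and $d=O(\log q)$. With Lemma 4, this contradicts $v\le4dk$.

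Hence $T_x$ contains a maximal torus. Since $v=q^{O(1)}$, Lemma 4 shows that conclusion 2 of Theorem A holds for large $c$, contrary to the choice of our sequence.

### 6.2 Parabolic stabilisers

Now $\Omega$ is the set of flags of some type $J$ in the building of $T$, where $J$ is a $G$-orbit of nodes. So $|J|\le3$. The building has rank at least two, since $G$ is not 2-transitive. We use standard properties of opposition and projections [17, Chapter 3].

Section 5.1 covers the Grassmann and half-spin actions. In all other cases $J$ is invariant under opposition, except for the points and lines of the $E_{6,1}$ geometry and their duals. The action on these points has rank three.

**Lines of $E_{6,1}$.** Let $X$ be the point set. Then $|X|\sim q^{16}$ and $v=|X|(q^2+1)(q^3+1)(q^4+1)$. A line is coplanar with $q(q+1)(q^2+1)[5]$ others. Since $d$ is coprime to $v$, it divides $q[5]$. So $k$ is at least a constant times $q^{20}$. A line meets only $O(q^{11})$ others, so adjacent lines are disjoint.

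Let $S$ be the point set of a line, and let $O$ be the set of points collinear with some point of $S$. Then $\omega\sim q^{-4}$. Since $2\iota$ is an integer and $\omega|S|\to0$, Lemma 2(b) gives
$$\omega\le2v^{-1/6}+\frac{|X|}{k|S|}=O(q^{-25/6}),$$
a contradiction.

From now on $J$ is invariant under opposition. A panel of type $j\in J$ has $t+1$ chambers, where $t$ is a power of $q$. Let $W'$ be the subgroup of the Weyl group generated by the nodes outside $J$. By the Bruhat decomposition, the number of vertices opposite a given one is a power of $p$, and only $O(v/t)$ vertices are not opposite it.

Fix a vertex $x$. Let $P$ be the number of chambers containing it, so $P\equiv1\pmod q$. Consider the $|J|tP$ pairs $(C,C')$ of distinct $j$-adjacent chambers with $j\in J$ and $x\subseteq C$. The group $G_x$ is transitive on them. Call the $J$-faces of the chambers $C'$ *collinear* with $x$. Since $d$ is a power of $p$, it divides $|J|t$.

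**Step 1: $G$ has rank three, or $\Gamma$ is the opposition graph.**

Suppose that $\Gamma$ is the collinearity graph. Then $k\ge v/(12t)$. A nontrivial, non-collinear $T$-orbital lies strictly above a collinear one in the Bruhat order on $W'$-double cosets. So its valency is at least a constant times $qk$. For large $q$ it must therefore be opposition, and $G$ has rank three.

Suppose instead that collinear vertices are non-adjacent. For $z\in\Gamma(x)$, let $e(z)$ count the pairs $(C,C')$ for which the $J$-face of $C'$ is adjacent to $z$. Then $\sum_ze(z)=\mu|J|tP$.

Choose chambers $C_z\supseteq z$ and $C_0\supseteq x$ at minimal distance, and let $w\ne1$ be their Weyl distance. The stabiliser in $T$ of $C_z$ and $x$ fixes $C_0$. Its other orbits on the chambers containing $x$ are Bruhat cells, of size divisible by $q$. So modulo $q$ only $C=C_0$ contributes to $e(z)$.

If $\ell(ws_j)>\ell(w)$, the $j$-panel of $C_0$ contributes $0$ or $t$. Otherwise it contributes $t-1$. Indeed, $t-1$ of the chambers $C'$ are at Weyl distance $w$ from $C_z$. The face of the remaining one is at smaller gallery distance from $z$ than $x$ is, so it is not adjacent to $z$. This second case occurs for some $j\in J$, since $w$ is minimal in $wW'$. Thus $e(z)\equiv-1,-2$ or $-3\pmod q$.

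By Lemma 1(a), $b=2|J|t\mu/k$ is a positive integer. The number $bP$ is twice the average of $e$, which is a sum of two of its values. So $b\ge q-6$, and
$$k/v\ge\mu/(2k)\ge(q-6)/(12t).$$
For large $q$, this forces $\Gamma$ to be the opposition graph.

**Step 2: three opposition graphs that are not strongly regular.**

Let $z$ be opposite $x$. Given $C$ and $j$, exactly $t-1$ of the $t$ chambers $C'$ have their $J$-face opposite $z$. So $\mu=k(1-1/t)$, and (1) gives
$$rs=-k/t,\qquad r+s=k-1-(v-1)(1-1/t).$$
The multiplicity of $s$ is $g=(k+(v-1)r)/(r-s)$. The absolute bound $v\le g^2$ fails in each of the following cases.

- *$|J|>1$.* Here $t=q$, $v\ge q^3$ and $v/k\ge1+2/q$. So $-s\ge(1-o(1))k/q$ and $r\le1+o(1)$, which give $g=O(q)$.
- *The middle node of $B_3$, with all panel parameters $q$.* Here $k=q^7$ and $v=[6](q^2+1)$. So $r=q$, $s=-q^5$ and $g\sim q^3$.
- *An end node of $F_4$, with all panel parameters $q$.* Here $k=q^{15}$ and $v=[12](q^4+1)$. So $r=q^3$, $s=-q^{11}$ and $g\sim q^7$.

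Thus $J=\{j\}$.

**Step 3: restriction to residues.**

Let $R$ be the residue of a flag $F$. Suppose that the diagram of $R$ is proper and connected, and contains $j$ as a self-opposite node. Distinct vertices $x,y$ of type $j$ in $R$ are not opposite in the building, since every element of $w_0W'$ has full support.

Choose a uniformly random flag $(z,F')$ opposite $(x,F)$. Then $z$ is uniform among the vertices opposite $x$, and the projection of $(z,F')$ to $R$ is uniform among the vertices opposite $x$ in $R$. Moreover, $z$ is opposite $y$ exactly when this projection is opposite $y$ in $R$ [17, 3.28].

So in the opposition graph of $R$, any two distinct vertices have the same number of common neighbours, namely $\mu/k$ times the valency. This forbids two kinds of proper residue.

- **(α)** The points of a polar space of rank $l\ge2$ and order $(t,t')$ with $t'\ne t$. Here $\lambda-\mu=t^{l-2}(t'-t)$. This includes the first node of $D_l$ for $l\ge3$, and hence the middle node of $A_3$.
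- **(β)** The second or third node of $B_3$ with equal parameters. The second is excluded by Step 2, and the third has $\lambda-\mu=q^2-q^3$.

We now go through the Coxeter diagrams.

- In $E_n$, every node is excluded by (α).
- In $D_n$, (α) leaves the first node, which gives rank three, and the half-spin nodes.
- In $F_4$, (α) forces equal parameters. Then (β) and Step 2 exclude every node.
- In $B_n$ with $n\ge3$, the first node gives rank three. For other nodes, (α) forces $j\ge n-1$ and equal parameters. Then (β) and Step 2 force $n=j=3$, which gives (L4).
- Generalised quadrangles give rank three.
- For a hexagon or octagon of order $(t,t')$, Lemma 3 gives $(t-1)(t'+1)+1=tt'$, so $t=t'$. Hence $T=G_2(q)$, which gives (L4).

This completes the almost simple case.

## 7. Diagonal and product actions

Put $\nu=|\Delta|$. For $T$ of Lie rank $\rho$ over $\mathbb F_q$, we have $|\mathrm{Out}\,T|=O(\rho\log q)$. It follows that $|K:N|$ and $|G:N^m|$ are $\nu^{o(1)}$.

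### 7.1 Diagonal type

Let $K$ be of diagonal type, so that $\nu=|T|^{a-1}$. Its subdegrees are $O(|T||\mathrm{Out}\,T|)$. If $a=2$, they are at most $2|\mathrm{Out}\,T|\max_g|g^T|$.

Centralisers in $A_n$ have order at least $(n-1)/2$. Centralisers in simple groups of Lie type have order at least $q^{c_0\rho}$, for an absolute $c_0>0$ [6, §6]. So in all cases the subdegrees of $K$ are $o(\nu/|\mathrm{Out}\,T|)$.

If $m=1$, then $d$ divides both $|H|$ and $|T|^{a-1}-1$. Hence $d=O(|\mathrm{Out}\,T|)$, contradicting $v\le4dk$. So from now on $m\ge2$.

### 7.2 The coordinates of an edge

Let an edge $xy$ differ in $e$ coordinates. If $e=1$, then diameter two forces $m=2$. It also forces, by $N^2$-invariance, every pair differing in one coordinate to be adjacent. So $\Gamma$ is a lattice graph.

Assume that $e\ge2$. Let $k_i$ be the $N$-subdegree of $(x_i,y_i)$, and put $\kappa=\prod k_i$. Then $\kappa\le k\le\kappa\nu^{o(1)}$. Among the differing coordinates, choose $i$ with $k_i$ minimal. We have $k_i>1$, because $N$ is a non-regular normal subgroup of a primitive group.

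Move $y$ to some $y'\ne y$ by an element of the $i$th factor that fixes $x$. Then $y$ and $y'$ are non-adjacent. The stabiliser of $y$ in the other factors moves $x$ to $\kappa/k_i\ge\sqrt\kappa$ common neighbours of $y$ and $y'$. By Lemma 1,
$$k\ge v^{2/3-o(1)},\qquad\theta/k\to0.$$
Take $X=\{1,\dots,m\}\times\Delta$ and $S_x=\{(i,x_i):1\le i\le m\}$. Lemma 2(a), with $O=S$, now gives $e=m$.

Let $R$ be an orbital graph of $K$, of valency $\nu_R$. Let $m_R$ be the number of coordinates in which an edge of $\Gamma$ projects to an edge of $R$. Lemma 2(b), with $O_x=\{(i,\delta):\delta\in R(x_i)\}$, gives

$$\nu_R/\nu=m_R/m+o(1). \tag{5}$$

Call $R$ *used* if $m_R>0$. By (5), the used graphs have total density $1-o(1)$, and $k\ge v\nu^{-o(1)}$.

Apply Lemma 2(b) again, with $X$ the set of tuples having one coordinate deleted. Let $S_x$ consist of the $m$ such tuples obtained from $x$. For a used $R$, let $O_x$ consist of the tuples that are $R$-adjacent to $x$ in every remaining coordinate. Then $\omega$ is bounded away from zero and $|X|/k\to0$. So $\iota>0$, which says that $m_R\ge m-1$.

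Consequently, **either one graph is used, or $m=2$ and two are used, each of density $1/2+o(1)$.**

In particular, $K$ has a subdegree at least $\nu/5$. By §7.1 and Lemma 4, $K$ is almost simple, and is in case (A), (B1) or (B2), or is parabolic in case (C).

### 7.3 Completion of the proof

**Suppose that $T$ has a suborbit of density $1-o(1)$.** Its orbital $R$ is symmetric and $K$-invariant, and it is the only used graph. So $\Gamma$ is the tensor power $R^{\otimes m}$. Let $-a$ be the least eigenvalue of $R$.

If $R$ is not complete, it has an eigenvalue $b$ with $0\le b<\nu_R$. Then $-a\nu_R^{m-1}$ and $-ab\nu_R^{m-2}$ are distinct non-positive eigenvalues of $\Gamma$, which is impossible. If $R$ is complete and $m\ge3$, the eigenvalues $-\nu_R^{m-1}$ and $-\nu_R^{m-3}$ give the same contradiction. So $\Gamma$ is the complement of a lattice graph.

This covers case (A), using disjoint pairs. It also covers every parabolic action with $q\to\infty$, using the largest Bruhat cell. Two situations remain, both in (B1) or (B2).

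**Non-parabolic actions with $q\to\infty$.** In (B1), take the invariant of Section 3. In (B2), take the determinant of the composite of the orthogonal projections $x\to y\to x$. By the counts of Section 3 and by (W2), each value occurs for a proportion $O(q^{-1/2})$ of the pairs. The group $K$ changes the value only by field automorphisms. So every orbital graph has density $o(1)$, contradicting (5).

**Constant $q$.** In (B2), the pairing between two spaces has each of the ranks $0,1,2$ with probability bounded away from zero, by (W2). So two orbital graphs cannot have total density $1-o(1)$.

In (B1), every nontrivial orbital is symmetric and has density bounded away from zero, so all are used. The case of 2-transitive $T$ was treated above. Thus $m=2$ and $K$ has rank three, with subdegrees satisfying $\nu_1/\nu_2\to1$.

We have $\nu_1\ne\nu_2$. For singular points, exactly one of them is a power of $p$. In the other cases the tangent valency is $-1$ modulo $p$ and $p\mid\nu$, so exactly one of them is divisible by $p$.

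The set $\{\delta\}\times\Delta$ is a coclique. A vertex whose first coordinate lies in the $i$th suborbit of $\delta$ has $k/(2\nu_i)$ neighbours in it. Counting pairs of such neighbours gives $\sum_i k^2/(4\nu_i)=k+(\nu-1)\mu$, that is,
$$\frac\mu k=\frac{k}{4\nu_1\nu_2}-\frac1{\nu-1}.$$

Since $q$ is constant, $|G:T^2|$ is bounded, so $k/(4\nu_1\nu_2)$ has bounded denominator. By Lemma 1(a), $2d\mu/k$ is an integer. Hence $\nu-1=O(d)$. But $d$ divides $2\nu_1$ and $2\nu_2$, so $\nu_1/\nu_2$ takes only finitely many values. It must eventually equal 1, a contradiction.

Every case contradicts the choice of the sequence of counterexamples. This proves Theorem A and Corollary B. ∎
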